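# Two cops catch the robber on a $P_5$-free graph within 18 rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Norin, Seymour and Turcotte proved that two cops can eventually capture the robber on every connected $P_5$-free graph. We prove that they can do so within 18 rounds, whatever the size of the graph. We also construct connected $P_t$-free graphs with cop number at least $\lfloor 2t/3\rfloor-2$, improving the previous lower bound $\lfloor (t-1)/2\rfloor$.

## 1. Introduction

Graphs are simple, and finite unless stated otherwise. In the game of cops and robbers, the cops choose their starting vertices and then the robber chooses his. In each *round*, every cop moves along an edge or stays, and then the robber does the same. The robber is captured when he shares a vertex with a cop. The *cop number* is the least number of cops that can force a capture. A graph is *$H$-free* if it has no induced copy of $H$. Let $f(t)$ be the largest cop number of a connected $P_t$-free graph, where $P_t$ is the $t$-vertex path.

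### Previous results

Joret, Kamiński and Theis [8] proved $f(t)\le t-2$. Sivaraman [10] showed that $t-2$ cops win within $t-1$ rounds, and conjectured that $f(t)\le t-3$ for $t\ge5$. Turcotte [11] proved that two cops win on connected $2K_2$-free graphs. Chudnovsky, Norin, Seymour and Turcotte [3] then proved that two cops win on connected $P_5$-free graphs, which is the case $t=5$ of the conjecture.

On $P_5$-free graphs, then, three cops win in four rounds, but no bound independent of the graph was known for two cops. The proof in [3] is an induction on the number $n$ of vertices, and the guarantee it yields grows with $n$. Counting positions gives $O(n^3)$ rounds for any graph with cop number two, and this is tight in general [2, 9].

The best previous lower bound for general $t$ is $f(t)\ge\lfloor (t-1)/2\rfloor$, due to Clow and Zaguia [6]. See [4, 5] for recent accounts.

### New results

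Our main theorem strengthens the main theorem of [3].

**Theorem 1.** *On every connected $P_5$-free graph, two cops can capture the robber within 18 rounds.*

One cop does not suffice (consider $C_4$), so this is best possible apart from the value of the constant. To our knowledge, a constant bound is new even for $2K_2$-free graphs. Unlike the three-cop bound, Theorem 1 fails for infinite graphs (Section 7).

The proof does not use the theorems of [3], and it avoids the results on Moore graphs and strongly regular graphs needed there. It does use two ideas from [3]: their "domineering paths" underlie our definition of a free vertex, and Lemma 7 is a bounded-length version of their "snare" argument. Pinning the robber with two adjacent cops appears in [11]. The main new steps are Lemma 10 and an extremal argument that keeps the robber's starting vertex fixed.

Our second result improves the lower bound for all $t\ge14$.

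**Theorem 2.** *For every $k\ge1$ there is a connected graph with cop number greater than $k$ in which every induced path has at most $3k/2+4$ vertices. Consequently $f(t)\ge\lfloor 2t/3\rfloor-2$ for all $t\ge 6$.*

We do not settle Sivaraman's conjecture for $t\ge6$.

## 2. Preliminaries

We write $x\sim y$ for adjacency and $N(x)$ for the set of neighbours of $x$. We identify a vertex set with the subgraph it induces. For a set $S$, let $M(S)$ be the set of vertices that are not in $S$ and have no neighbour in $S$. We write $M(a,b)$ for $M(\{a,b\})$, and so on.

A vertex $x\notin Y$ is *complete* to $Y$ if it is adjacent to all of $Y$. It *splits* $Y$ if it has both a neighbour and a non-neighbour in $Y$. A vertex that splits the vertex set of a connected subgraph splits one of its edges.

An *extension* of an induced path $a\text{-}b\text{-}c$ is a vertex $d\in N(c)\cap M(a,b)$.

**Lemma 3.** *In a $P_5$-free graph, connected induced subgraphs have diameter at most three, and the following hold.*

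*(a) If $d$ extends $a\text{-}b\text{-}c$ and $a,b,c\in M(S)$, then $d\in M(S)$.*

*(b) A vertex that splits an edge $ab$ splits no connected subset of $M(a,b)$.*

*(c) If $y\text{-}a\text{-}b\text{-}c$ is an induced path and $d$ extends $a\text{-}b\text{-}c$, then $d\sim y$.*

*Proof.* Shortest paths are induced, which gives the diameter bound. In (a), $d\notin S$ since $d\sim c$, and a neighbour $s\in S$ of $d$ would give an induced path $a\text{-}b\text{-}c\text{-}d\text{-}s$. If (b) fails, the vertex also splits an edge of $M(a,b)$, and together with the two edges it induces $P_5$. If (c) fails, then $y\text{-}a\text{-}b\text{-}c\text{-}d$ is an induced path. ∎

A *module* is a nonempty set that no vertex splits. A graph is *prime* if its only modules are the singletons and the whole vertex set. We use the following standard fact.

**Gallai's theorem [7].** *Suppose $J$ has at least two vertices, and $J$ and its complement are both connected. Then the maximal proper modules of $J$ partition $V(J)$, and between any two of them either all edges or no edges are present. Choosing one vertex from each gives a connected prime induced subgraph with at least four vertices.*

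*Time $j$* is the moment after $j$ rounds, when the cops are about to move. The robber is *exposed* at time $j$ if he is on or adjacent to a cop. He is then captured by round $j+1$.

**Proposition 4.** *Let $G$ be a connected prime $P_5$-free graph with at least four vertices. Two cops can expose the robber by time 17, while occupying the two ends of an edge after each of their moves.*

*Proof of Theorem 1 from Proposition 4.* If $G$ has one vertex or a disconnected complement, then at most two vertices dominate $G$, and the cops win in one round.

Otherwise, let $G'$ be the prime subgraph given by Gallai's theorem. The robber's *shadow* is the vertex of $G'$ in the same maximal proper module as the robber. The shadow moves legally in $G'$, so the cops can expose it at some time $j\le17$.

If the shadow is adjacent to a cop, then so is the robber, and he is captured by round 18. This is always the case when $j\ge1$, since the cops then occupy an edge.

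In the remaining case, $j=0$ and the robber starts in the module $X$ containing a cop's vertex $u$. That cop stays on $u$, so the robber is exposed if he leaves $X$. The other cop walks in at most three rounds to a neighbour of $u$ in $G'$. This neighbour is complete to $X$, so the robber is captured by round 4. ∎

In Sections 3–5, $G$ is as in Proposition 4, and every cop move ends on the two ends of an edge. Since $G$ is prime, distinct vertices have distinct neighbourhoods.

## 3. Free vertices

For a vertex $v$, define
$$B(v)=\{x\in M(v): x\text{ has a neighbour in }M(v)\}=\{x\in M(v):N(x)\not\subseteq N(v)\}.$$

Suppose that, for some $v$, every component of $M(v)$ has a vertex of $N(v)$ complete to it. Start both cops on $v$. If the robber is not exposed, move one cop to a neighbour of $v$ that is complete to the robber's component. He is then exposed at time 1. So we may assume:

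**(A1)** For every $v$, there is a component of $M(v)$ to which no neighbour of $v$ is complete.

**Lemma 5.** *For every $v$, the set $B(v)$ is connected, and every neighbour of $v$ splits it.*

*Proof.* Let $B$ be a component given by (A1), and let $W$ be the set of vertices outside $B$ with a neighbour in $B$. Then $\emptyset\ne W\subseteq N(v)$. Each vertex of $W$ splits $B$, and hence splits an edge of $B$. In particular $|B|\ge2$.

Let $C$ be a component of $M(B)$. Only vertices of $W$ could split $C$, and by Lemma 3(b) none does. So $C$ is a module, and thus a singleton. Hence $M(B)$ is stable.

Since $v\in M(B)$, it follows that $N(v)=W$. Since $M(v)\setminus B\subseteq M(B)$, it follows that $B(v)=B$. ∎

Call a vertex $r$ **free** if every induced path $a\text{-}b\text{-}r$ with $a\in B(r)$ has an extension.

**Lemma 6.** *If $x$ is free and $r\in M(x)$, then $x\in B(r)$.*

*Proof.* Otherwise $N(x)\subsetneq N(r)$, so $r\in B(x)$. Take any $b\in N(x)$. Since $x$ is free, $r\text{-}b\text{-}x$ has an extension. This extension lies in $N(x)\setminus N(r)$, a contradiction. ∎

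The next lemma shows that the robber loses quickly at a vertex that is not free.

**Lemma 7.** *Suppose the cops are to move, the robber is on a non-free vertex $r$, and the cops are on $u_1,u_2\in B(r)$. Then the cops can expose the robber within 10 rounds, and within 8 rounds if $u_1\sim u_2$.*

*Proof.* Let $a\text{-}b\text{-}r$ be an induced path with $a\in B(r)$ that has no extension. By Lemma 5, $b$ has a non-neighbour $q\in B(r)$. Let $X$ be the union of shortest paths in $B(r)$ from $u_1$ to each of $u_2,a,q$. Then $J=G[X]$ is connected, $2\le|X|\le10$, and $|X|\le8$ if $u_1\sim u_2$. We show that $|X|$ rounds suffice.

*Step 1. In one move, the cops can occupy an edge $e$ of $J$ such that every module of $J$ containing both ends of $e$ contains $a$ and $q$.*

Suppose the complement of $J$ is disconnected. Choose distinct components $A_1,A_2$ of the complement with $a,q\in A_1\cup A_2$. Cop $i$ is already in $A_i$ or can move there, so the cops can occupy an edge $y_1y_2$ with $y_i\in A_i$. Let $Y$ be a module containing $y_1,y_2$. If $A_1\not\subseteq Y$, then some vertex of $A_1\setminus Y$ has a non-neighbour in $A_1\cap Y$. That vertex is adjacent to $y_2$, so it splits $Y$, which is impossible. Thus $A_1\subseteq Y$, and similarly $A_2\subseteq Y$.

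Suppose instead that the complement of $J$ is connected, and partition $X$ into maximal proper modules. If $u_1,u_2$ lie in the same part, move the second cop to a vertex of $J$ complete to that part. If they lie in different parts, take a shortest path between them in $J$. It has at most three edges, so the cops can occupy one of its edges in one move. A module containing an edge of an induced path contains the whole path. In both cases, any module containing the cops' edge meets two parts, so it equals $X$.

*Step 2. Marking edges.*

Mark $e$, and let $Y$ be its set of ends. While some $x\in X\setminus Y$ splits $Y$, choose a marked edge $uv$ with $x\sim v$ and $x\not\sim u$, mark $vx$, and add $x$ to $Y$. Such an edge exists because the marked edges always form a spanning tree of $Y$. At the end, $Y$ is a module of $J$, so $a,q\in Y$.

Let $K$ be the component of $M(e)$ containing $r$. We claim that $K$ is a component of $M(e')$ for every marked edge $e'$. Suppose this holds for $uv$, and $vx$ is marked as above. The vertex $x$ splits $uv$ and is nonadjacent to $r$. By Lemma 3(b), $K\subseteq M(v,x)$. Let $K'$ be the component of $M(v,x)$ containing $K$. The same argument applied to $u$ gives $K'\subseteq M(u,v)$. Hence $K'=K$, proving the claim.

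The vertex $b$ splits $Y$, so it splits a marked edge. Since $b\sim r$, Lemma 3(b) shows that $b$ is complete to $K$.

*Step 3. The play.*

The cops move to $e$. In at most $|X|-2$ further rounds they move through marked edges to a marked edge $aa'$ at $a$. Unless he is exposed, the robber remains in $K$ throughout. Then the cops move from $a,a'$ to $b,a$, respectively.

To avoid exposure, the robber must now move to a vertex $d\in M(a,b)$. Since $b$ is complete to $K$, the vertex $d$ is outside $K$ and has a neighbour in $K$. As $K$ is a component of $M(a,a')$, this forces $d\sim a'$. Thus $d$ splits $aa'$, and so $d$ is complete to $K$ by Lemma 3(b). But then $d$ extends $a\text{-}b\text{-}r$, a contradiction. ∎

We may now also assume:

**(A2)** If $u_1,u_2$ (possibly equal) belong to $B(r)$ for every $r\in M(u_1,u_2)$, then $M(u_1,u_2)$ contains a free vertex.

Indeed, if (A2) fails for $u_1,u_2$, the cops start there and expose the robber by time 10.

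## 4. The structure around free vertices

**Lemma 8.** *Let $x,y$ be distinct nonadjacent free vertices, and let $I\subseteq B(x)\cap B(y)$ be stable. Then $x$ and $y$ have a common neighbour in $M(I)$.*

By Lemma 6, this applies whenever $I\subseteq M(x,y)$ is a stable set of free vertices.

*Proof.* First, $x$ and $y$ have a common neighbour. Otherwise there is an induced path $y\text{-}p\text{-}q\text{-}x$. Then $p\in B(x)$, so $p\text{-}q\text{-}x$ has an extension, which is adjacent to $y$ by Lemma 3(c).

Choose a common neighbour $b$ with as few neighbours in $I$ as possible. Suppose it has a neighbour $z\in I$. Let $d$ extend $z\text{-}b\text{-}x$, and let $d'$ extend $z\text{-}b\text{-}y$. By Lemma 3(a), $d,d'\in M(I\setminus N(b))$. Neither is adjacent to $z$, so both have fewer neighbours in $I$ than $b$ has. Therefore $d\not\sim y$ and $d'\not\sim x$, and in particular $d\ne d'$.

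If $d\sim d'$, then $z\text{-}b\text{-}x\text{-}d\text{-}d'$ is an induced $P_5$. Otherwise $d\text{-}x\text{-}b\text{-}y\text{-}d'$ is one. Both are impossible. ∎

**Lemma 9.** *If $v$ is free and $w\text{-}u\text{-}v$ is an induced path with $w\in B(v)$, then $M(w,u,v)$ is stable.*

*Proof.* Suppose a component of $M(w,u,v)$ has at least two vertices. Since $G$ is prime, some vertex $x$ splits this component. So it contains an edge $kk'$ with $x\sim k$ and $x\not\sim k'$. The vertex $x$ has a neighbour in $\{w,u,v\}$, and hence is complete to that set by Lemma 3(b).

Let $d$ extend $w\text{-}x\text{-}v$. By Lemma 3(a), $d\in M(k')$. If $d\sim k$, then $d$ splits both $kk'$ and $\{w,u,v\}$. If $d\not\sim k$, then $x$ splits both $kk'$ and the edge $vd$ of $M(k,k')$. Each case contradicts Lemma 3(b). ∎

**Lemma 10.** *No induced $2K_2$ contains a free vertex.*

*Proof.* Suppose $v$ is free, $u\sim v$, and $M(u,v)$ contains an edge. Let $S$ be the set of non-isolated vertices of $M(u,v)$. By Lemmas 9 and 3(b),
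$$\text{every vertex of } B(v)\cap N(u)\text{ is complete to }S. \tag{1}$$
Choose $k\in S$ with maximum degree in $G$. By (1),
$$B(v)\cap M(k)\subseteq M(u,v). \tag{2}$$

We check that (A2) applies to $v,k$. Let $r\in M(v,k)$. Then $v\in B(r)$ by Lemma 6. If $k\notin B(r)$, then $N(k)\subsetneq N(r)$, so $r$ has a neighbour in $S$. Thus $r\in B(v)$, and (2) gives $r\in S$. This contradicts the choice of $k$.

So there is a free vertex $z\in M(v,k)$, and $v,k\in B(z)$. Also $k\in B(v)$. By Lemma 8, $v$ and $z$ have a common neighbour $b\in M(k)$. Let $d$ extend $v\text{-}b\text{-}z$. By Lemma 3(a), $d\in M(k)$. Thus the edge $zd$ lies in $B(v)\cap M(k)$, and (2) gives $z\in S$.

By Lemma 5, $u$ has a neighbour $w\in B(v)$. By (1), $k\text{-}w\text{-}z$ is an induced path. Since $k\in B(z)$, it has an extension $d'$, and $d'\in M(v)$ by Lemma 3(a). The edge $zd'$ therefore lies in $B(v)\cap M(k)$, so $d'\in S$ by (2). But $d'\not\sim w$, contrary to (1). ∎

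We will use two consequences of Lemma 10.

- If an edge $uv$ has a free end, then $M(u,v)$ is stable.
- If the robber is on a free vertex $r$ and the cops move to an edge of $M(r)$, then he must stay on $r$ to avoid exposure.

## 5. Proof of Proposition 4

Start the cops on any edge, and suppose they cannot force exposure by time 17. This is a finite game with perfect information, so the robber has a strategy that avoids exposure through time 17. Fix such a strategy, and let $z$ be its starting vertex.

Say that a position $(uv;r)$ *occurs by time $j$* if some sequence of at most $j$ cop moves against this strategy leaves the cops on the edge $uv$ and the robber on $r$, with the cops to move. Let $R_j$ be the set of robber vertices in such positions. Different positions may arise from different plays.

In any such position with $j\le 17$ we have $u,v\in B(r)$. Lemma 7 therefore gives
$$\text{every vertex of }R_9\text{ is free.} \tag{3}$$

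**Lemma 11.** *Let $a\text{-}b\text{-}r$ be an induced path, and let $j\le9$.*

*(a) If $r\in R_j$ and $a$ is free, then $(ab;d)$ occurs by time $j+2$ for some extension $d$ of $a\text{-}b\text{-}r$.*

*(b) If $d$ extends $a\text{-}b\text{-}r$ and $(ab;d)$ occurs by time $j$, then $(br;d')$ occurs by time $j+1$ for some extension $d'$ of $b\text{-}r\text{-}d$.*

*Proof.* For (b), move the cops from $a,b$ to $b,r$. The robber must move to an extension of $b\text{-}r\text{-}d$.

For (a), let $(uv;r)$ occur by time $j$. By (3) and Lemma 10, $b$ is adjacent to $u$ or $v$, say $v$. We claim that $v$ has a neighbour $q\in M(r)$ that is equal or adjacent to $a$.

If $a=v$, take $q=u$. Otherwise take a shortest path from $v$ to $a$ in $B(r)$, which exists by Lemmas 5 and 6. If it has at most two edges, let $q$ be its second vertex. If it is $v\text{-}p\text{-}p'\text{-}a$, then $p\in B(a)$, and we let $q$ extend $p\text{-}p'\text{-}a$. Lemma 3(a) gives $q\in M(r)$, and Lemma 3(c) gives $q\sim v$.

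Move the cops from $u,v$ to $v,q$. The robber stays on $r$. Then move them from $v,q$ to $b,a$. The robber must move to an extension of $a\text{-}b\text{-}r$. ∎

Let $\Omega$ be a largest stable set of free vertices that contains $z$. Lemma 6 and (A2), applied to the pair $z,z$, give a free vertex $z'\in M(z)$. Applied to $z,z'$, they give a free vertex in $M(z,z')$. Hence $|\Omega|\ge3$. Write
$$\Omega=I\cup\{x,y,z\},\qquad |I|=|\Omega|-3.$$

### Step 1: a five-cycle of free vertices in $M(I\cup\{z\})$

By Lemma 8, $x$ and $z$ have a common neighbour $b\in M(I\cup\{y\})$. Apply Lemma 11(a) to $x\text{-}b\text{-}z$, and then apply Lemma 11(b). This gives a vertex $p_1\in R_3\cap M(z)$. Two applications of Lemma 3(a) show that $p_1\in M(I\cup\{y\})$.

Thus $I\cup\{y,z,p_1\}$ is a stable set of free vertices. By Lemma 8, $y$ and $p_1$ have a common neighbour $b'\in M(I\cup\{z\})$. Apply Lemma 11(a) to $y\text{-}b'\text{-}p_1$, and then apply Lemma 11(b) three times. We obtain
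$$p_2\in R_5,\quad p_3\in R_6,\quad p_4\in R_7,\quad p_5\in R_8,$$
such that every four consecutive terms of $y,b',p_1,\dots,p_5$ form an induced path.

By Lemma 3(c), $p_1,\dots,p_5$ form an induced five-cycle. Its vertices are free by (3), and they lie in $M(I\cup\{z\})$ by Lemma 3(a). Relabel them $c_0,\dots,c_4$ in cyclic order, with indices modulo 5, so that $c_2,c_3\in R_5$.

### Step 2: a restriction on the neighbours of $z$

**Claim.** *Let $i\in\{-1,0,1\}$, and let $w\in M(I)$ be adjacent to $z$ but not to $c_i$. Then $w$ is not adjacent to both $c_{i+2}$ and $c_{i+3}$.*

*Proof.* Suppose it is. One of $c_{i+2},c_{i+3}$ lies in $R_5$. Call it $c$, and call the other $c'$.

Apply Lemma 11(a) to $z\text{-}w\text{-}c$. A position $(zw;s)$ occurs by time 7, where $s$ extends this path. The vertex $s$ is free, and $s\in M(I)$ by Lemma 3(a). We have $s\ne c_i$ because $s\sim c$. Both $s$ and $c_i$ lie in the stable set $M(z,w)$, so $s\not\sim c_i$.

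By Lemma 8, $z$ and $c_i$ have a common neighbour $q\in M(s)$. Let $w'$ extend $z\text{-}q\text{-}c_i$; an extension exists because $z\in B(c_i)$ by Lemma 6. Then $w'\sim c_i$, and $w'\in M(z,s)$ by Lemma 3(a). Lemma 10, applied to the edges $zw$ and $c_iw'$, gives $w'\sim w$. Applied to $cc'$ and $c_iw'$, it shows that $w'$ is adjacent to $c$ or $c'$.

From the position $(zw;s)$, move the cops to $ww'$. This edge lies in $M(s)$, so the robber stays on $s$. Next move the cops to $cc'$, which is possible because $w$ is adjacent to both ends and $w'$ to at least one. Since $s\sim c$, the robber moves to some $d\in N(s)\cap M(c,c')$. Now $d\in R_9$, so $d$ is free.

The set $M(c,c')$ is stable and contains $I\cup\{z,c_i,d\}$. Moreover $d\notin I\cup\{z,c_i\}$, because $d\sim s$. Hence
$$I\cup\{z,c_i,d,c\}$$
is a stable set of $|\Omega|+1$ free vertices containing $z$. This contradicts the choice of $\Omega$. ∎

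### Step 3: the contradiction

By Lemma 8, $c_0$ and $z$ have a common neighbour $q\in M(I)$. Since $c_0\in B(z)$, the path $c_0\text{-}q\text{-}z$ has an extension $w$. Then $w\in M(I)$, $w\sim z$ and $w\not\sim c_0$.

By the Claim with $i=0$, $w$ is nonadjacent to $c_2$ or $c_3$. The Claim is invariant under the relabelling $c_j\mapsto c_{-j}$, so we may assume $w\not\sim c_2$. Since $M(z,w)$ is stable, $w$ is adjacent to $c_1$, $c_3$ and $c_4$.

We have $w\in B(c_0)$, as witnessed by its neighbour $z$. Let $p$ extend $w\text{-}c_1\text{-}c_0$. Then $p\in M(I)$, $p\sim c_0$, and $p$ is nonadjacent to $w$ and $c_1$. Apply Lemma 10 four times:

1. The edges $zw$ and $c_0p$ force $p\sim z$.
2. The edges $wc_3$ and $c_0p$ force $p\sim c_3$.
3. The edges $c_1c_2$ and $zp$ force $p\sim c_2$.
4. The edges $wc_4$ and $c_2p$ force $p\sim c_4$.

So $p\in M(I)$ is adjacent to $z,c_3,c_4$ and not to $c_1$. This contradicts the Claim with $i=1$. Proposition 4 and Theorem 1 follow. ∎

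## 6. Proof of Theorem 2

We use a theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu.

**Theorem ([1, Section 4]).** *For all positive integers $g,\ell$, there is a finite digraph with no directed cycle of length at most $g$ (in particular, no loop) in which every set of at most $\ell$ vertices has a common in-neighbour.*

Fix $k\ge1$ and put $g=\lfloor 3k/2\rfloor+5$. Let $D$ be such a digraph for $\ell=k+1$, and let $n=|V(D)|$.

**Colours.** Let $m$ be a large integer. The *colours* are the elements of $V(D)\times\{1,\dots,m\}$, with an arc $(x,i)\to(y,j)$ whenever $x\to y$ in $D$. This digraph has no directed cycle of length at most $g$. Every set of at most $k+1$ colours has at least $m$ common in-neighbours.

**Vertices.** Let $V$ be the set of pairs $v=(\gamma_v,F_v)$, where $\gamma_v$ is a colour and $F_v$ is a set of at most $k$ out-neighbours of $\gamma_v$. We call $\gamma_v$ the colour of $v$. Note that $m\le|V|\le(nm+1)^{k+1}$.

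We choose a set $A_\gamma\subseteq V$ for each colour $\gamma$ so that the following holds.

**(∗)** For every $r\in V$ and every $S\subseteq V\setminus\{r\}$ with $|S|\le k$, the colours of $S\cup\{r\}$ have a common in-neighbour $\gamma$ such that $S\subseteq A_\gamma$ and $r\notin A_\gamma$.

To see that this is possible, choose the $A_\gamma$ as independent uniformly random subsets of $V$. A given pair $(r,S)$ fails with probability at most $(1-2^{-k-1})^m$. There are at most $(|V|+1)^{k+1}$ pairs, which is polynomial in $m$. So (∗) holds with positive probability when $m$ is large. We also take $m>k$.

**Edges.** Say that $v$ *avoids* $u$ if $\gamma_u\in F_v$ and $u\in A_{\gamma_v}$. This implies $\gamma_v\to\gamma_u$. Define $G$ on $V$ by making two distinct vertices adjacent unless one avoids the other.

Each colour class is a clique. The graph is connected: if $\gamma$ is a common in-neighbour of $\gamma_u$ and $\gamma_{u'}$, then $(\gamma,\emptyset)$ is adjacent to both $u$ and $u'$.

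**The robber evades $k$ cops.** Given $r,S,\gamma$ as in (∗), let
$$v=(\gamma,\{\gamma_s:s\in S\}).$$
Then $v$ avoids every vertex of $S$. It does not avoid $r$, because $r\notin A_\gamma$. Also $v\ne r$ and $r$ does not avoid $v$, because $\gamma\to\gamma_r$ and there are no directed cycles of length one or two. Thus $v\in N(r)\cap M(S)$.

In particular, the robber can start at an unexposed vertex. Whenever he is unexposed on $r$ and the cops move to a set $S$, we have $r\notin S$, and he moves into $N(r)\cap M(S)$. So the cop number of $G$ exceeds $k$.

**Induced paths are short.** We first show:

**(∗∗)** There is no induced path $u_1\text{-}u_2\text{-}u_3\text{-}u_4$ with $\gamma_{u_1}=\gamma_{u_2}$ and $\gamma_{u_3}=\gamma_{u_4}$.

Suppose there is one, and call the two colours $\gamma$ and $\delta$, respectively. Since $u_1\not\sim u_3$, there is an arc between them. Reversing the path if necessary, assume $\gamma\to\delta$. There is then no arc $\delta\to\gamma$, so $u_1$ avoids $u_3$ and $u_2$ avoids $u_4$. The first gives $u_3\in A_\gamma$, and the second gives $\delta\in F_{u_2}$. Hence $u_2$ avoids $u_3$, a contradiction. This proves (∗∗).

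Now suppose $P$ is an induced path with $g$ vertices. Its colours induce an acyclic digraph, so some $v\in P$ has a colour with no in-neighbour among the colours of $P$. No vertex of $P$ avoids $v$. Therefore $v$ avoids every vertex of $Q=P\cap M(v)$, and $Q$ uses at most $k$ colours.

The set $Q$ has at least $g-3$ vertices and consists of at most two subpaths of $P$. Since colour classes are cliques, each colour in $Q$ appears either once or on two consecutive vertices. Let $s$ colours appear once and $p$ colours appear twice. By (∗∗), two same-coloured pairs are never consecutive along a subpath, so $p\le s+2$. Together with $s+p\le k$, this gives $p\le k/2+1$. Thus
$$g-3\le |Q|=(s+p)+p\le 3k/2+1,$$
contrary to the definition of $g$. So every induced path has at most $g-1\le 3k/2+4$ vertices.

Finally, for $t\ge6$ take $k=\lfloor 2t/3\rfloor-3$. Then $3k/2+4<t$, so $G$ is $P_t$-free, and its cop number is at least $\lfloor 2t/3\rfloor-2$. ∎

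## 7. Finiteness is necessary in Theorem 1

**Proposition 12.** *There is a countable connected $2K_2$-free graph, hence a $P_5$-free graph, on which the robber evades two cops forever.*

*Proof.* We build the complement $H$ as an increasing union of finite $C_4$-free graphs, starting from three isolated vertices. We process triples $(a,b,r)$ with $r\notin\{a,b\}$, allowing $a=b$, in an order that eventually reaches every triple.

If $r$ is a common $H$-neighbour of $a$ and $b$, the triple needs no new vertex. Otherwise add a vertex $d$ adjacent to $a$ and $b$. If $a,b$ are distinct and nonadjacent, also join $d$ to all their existing common neighbours, which form a clique because the graph is $C_4$-free. The only possible nonadjacent pair of neighbours of $d$ is $a,b$, and in that case $d$ is adjacent to all their other common neighbours. So no induced $C_4$ is created. After each step, also add an isolated vertex.

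The complement $G$ of $H$ is $2K_2$-free, and the added isolated vertices make it connected. In $G$, whenever $r\notin\{a,b\}$, the set $M(a,b)$ contains $r$ or a neighbour of $r$. So the robber can start unexposed and remain so forever. ∎
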